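\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\DIST}{\mathit{DIST}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\del}{\operatorname{del}}
\newcommand{\ins}{\operatorname{ins}}
\newcommand{\rep}{\operatorname{rep}}

\title{Edit-Distance Computation via Text-Compression\\ in $o(nN)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two strings of total length $N$ can be compared in far less than quadratic time if they are generated by straight-line programs of small total size $n$. For edit distance under a rational scoring function, Hermelin, Landau, Landau and Weimann obtained the bound $O(n^{1.4}N^{1.2})$. Subsequent work lowered it to $O(nN\sqrt{\lg(N/n)})$, due to Gawrychowski.

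These algorithms spend their time on two operations: merging two $\DIST$ tables, and applying a table to the boundary of a block. The best known costs for tables of size $m$ are $O(m\lg m)$ and $O(m)$. They leave open a question of Lifshits, who asked whether the distance can be found in $O(nN)$ time.

We answer this question affirmatively, with a deterministic word-RAM algorithm that runs in $O(nN\lg\lg N/\lg^{1/4}N)=o(nN)$ time for any rational scoring function. Both operations are accelerated. Two tables, that is, two simple unit-Monge matrices, are merged in $O(m\sqrt{\lg m})$ time, and a preprocessed table is applied in time sublinear in $m$.
\end{abstract}

\section{Introduction}

Fix an alphabet $\Sigma$ and a \emph{scoring function}, which charges $\del(a)$ for deleting a character $a$, $\ins(b)$ for inserting $b$, and $\rep(a,b)$ for replacing $a$ with $b$. The function is \emph{rational} if all these costs are rational numbers, as they are for the Levenshtein distance. The \emph{edit distance} of $A=a_1a_2\cdots$ and $B=b_1b_2\cdots$ is the cost of their cheapest alignment. It is the last entry of the table defined by $T[0,0]=0$ and
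\[
T[i,j]=\min
\begin{cases}
T[i-1,j]+\del(a_i)\\
T[i,j-1]+\ins(b_j)\\
T[i-1,j-1]+\rep(a_i,b_j),
\end{cases}
\]
where terms with a negative index are omitted~\cite{WF74}. For strings of total length $N$, filling this table takes $O(N^2)$ time.

Repetitions in the strings make parts of the table easier to fill. Masek and Paterson~\cite{MP80} used the short repetitions present in every string to save logarithmic factors. For strings whose run-length or LZ78 encodings have total size $n$, Crochemore, Landau and Ziv-Ukelson~\cite{CLZ03} achieved $O(nN)$ time. Hermelin, Landau, Landau and Weimann~\cite{HLLW09} then treated many compression schemes at once by working with straight-line programs. Their main theorem gives $O(n^{1.4}N^{1.2})$ time for rational scoring functions, where $n$ is now the total size of the programs.

That theorem has been improved three times. Tiskin~\cite{Tis15} obtained $O(nN\lg N)$ time, Hermelin \emph{et al.}~\cite{HLLW13} obtained $O(nN\lg(N/n))$, and Gawrychowski~\cite{Gaw12} obtained $O(nN\sqrt{\lg(N/n)})$, which is the best bound we know of. All three fall short of what is known for run-length and LZ78 encodings. The following question of Lifshits~\cite{Lif07}, recorded as open in~\cite{HLLW09,HLLW13}, has therefore remained unanswered:
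\begin{quote}
Can the edit distance of two strings given by straight-line programs be computed in $O(nN)$ time?
\end{quote}

\subsection{Straight-line programs}

A \emph{straight-line program} (SLP) is a list of variables, each defined by one rule. The rule is either $X\to a$ for a character $a$, or $X\to YZ$ for two earlier variables. Every variable derives a single string, and the SLP generates the string of its last variable. Its \emph{size} is the number of variables. A rule at most doubles the length reached so far, so $n=\Omega(\lg N)$. An LZ78 encoding becomes an SLP with constant overhead, and an LZ77 encoding with logarithmic overhead~\cite{Ryt03}.

\subsection{Our results}

We work on the standard word RAM with $\Theta(\lg N)$-bit words, and all our algorithms are deterministic. As in~\cite{HLLW09}, the alphabet and the scoring function are fixed. Our main result shows that $nN$ time is more than enough.

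\begin{theorem}\label{thm:main}
For any rational scoring function, the edit distance of two strings of total length $N$, given by SLPs of total size $n$, can be computed in time
\[
O\!\left(nN\cdot\frac{\lg^{1/4}(2+N/n)\,\lg\lg N}{\sqrt{\lg N}}\right).
\]
In particular, it can be computed in $O(nN\lg\lg N/\lg^{1/4}N)=o(nN)$ time.
\end{theorem}

This improves the bound of~\cite{Gaw12} by a factor of $\Omega(\sqrt{\lg N}/\lg\lg N)$ throughout the range $n\le N/2$, and by $\Omega(\lg^{3/4}N/\lg\lg N)$ when $n\le N^{1-\varepsilon}$. One ingredient of the proof is of independent interest. It improves Tiskin's $O(m\lg m)$ bound~\cite{Tis15} for what is known as the seaweed, sticky or Demazure product, defined in Section~\ref{sec:dist}.

\begin{theorem}\label{thm:product}
Given two permutations of size $m$, the permutation representing the min-plus product of their simple unit-Monge matrices can be computed in $O(m\sqrt{\lg m})$ time.
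\end{theorem}

The other ingredient, Lemma~\ref{lem:apply}, applies such a matrix to a bit vector without reading the whole permutation. Neither ingredient alone brings the running time down to $O(nN)$.

The difficulty in both is that a word holds only a constant number of entries of a large permutation. We therefore reduce each operation to independent small products whose \emph{total} size is linear. The entries of a small product are short, so many of them can be processed at once.

\subsection{Related Work}

The block framework and the partition of the strings are due to Hermelin \emph{et al.}~\cite{HLLW09,HLLW13}. Gawrychowski's improvement~\cite{Gaw12} comes from applying a table in linear time and rebalancing the block size. $\DIST$ tables originate in~\cite{AALM90}. Their representation by permutations is Tiskin's~\cite{TisBook,Tis15}, and the view of a block as a comparator network appears in~\cite{KT09}. Sections~\ref{sec:dist} and~\ref{sec:slp} present this known material in the form we need.

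Tiskin's multiplication algorithm splits a product into two halves. Koo~\cite{Koo24} used a multiway split, and the monotonicity of the best part, in a massively parallel algorithm. Lemma~\ref{lem:split} is our version of that idea. Combining fan-out $2^{\sqrt{\lg N}}$ with word packing follows Chan and P\u{a}tra\c{s}cu's algorithm for counting inversions~\cite{CP10}. The new steps are the reductions to small products in Sections~\ref{sec:merge} and~\ref{sec:apply}. An extension of the $O(m\lg m)$ product to more general Monge matrices is given in~\cite{GGK24}.

Lower bounds of $(nN)^{1-o(1)}$ were derived from the Strong Exponential Time Hypothesis, for longest common subsequence in~\cite{ABBK17} and for edit distance in~\cite{GKLS22}. That hypothesis was announced to be false in October 2026 (see the account in~\cite{Chu26}). We know of no resulting speed-up for our problem, and we claim no optimality. Faster algorithms exist when the distance is small or may be approximated~\cite{GKLS22}, and the $O(N^2/\lg^2N)$ bound of~\cite{MP80} remains better than ours for nearly incompressible strings. For arbitrary real scores, we do not improve the $O(n^{2/3}N^{4/3})$ bound of~\cite{HLLW13}.

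\section{The $\DIST$ Table}\label{sec:dist}

In this section we turn the boundary of a block into a bit vector, and its $\DIST$ table into a permutation. We write $[m]=\{1,\dots,m\}$, and $[\varphi]\in\{0,1\}$ for the truth value of a condition $\varphi$.

Scale the costs to integers, and define the \emph{gain} $s(a,b)=\max\{0,\del(a)+\ins(b)-\rep(a,b)\}$. A \emph{chain} is a sequence of position pairs that increases strictly in both coordinates. The edit distance equals $\sum_i\del(a_i)+\sum_j\ins(b_j)$ minus the largest total gain of a chain. Let $\nu\ge1$ be an integer constant bounding all gains. In a variant of Tiskin's blow-up~\cite{TisBook}, we replace each character $a$ by $(a,1)\cdots(a,\nu)$. We say that $(a,\ell)$ \emph{matches} $(b,\ell')$ if $\ell=\ell'\le s(a,b)$, and call $\ell$ the level of the match.

\begin{lemma}
The largest gain of a chain in the original strings equals the length of a longest chain of matches in the new strings.
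\end{lemma}

\begin{proof}
A pair of gain $s$ supplies $s$ matches, which gives one inequality. Conversely, take a chain of matches. Cut it between every two consecutive matches that share neither their original position in $A$ nor their original position in $B$. Levels increase strictly within each resulting group. The size of a group is thus at most the level of its last match, and so at most the gain of that match's original pair. These last pairs form a chain.
\end{proof}

The replacement changes $n$ and $N$ by constant factors, so from now on $A$ and $B$ are the new strings. We need the last entry of the table
\[
L[i,j]=\max\{L[i-1,j],\ L[i,j-1],\ L[i-1,j-1]+[a_i\text{ matches }b_j]\},
\]
whose first row and column are zero. Adjacent entries differ by $0$ or $1$. View the entries as the vertices of a grid. Label each vertical edge by the bit $L[i,j]-L[i-1,j]$, and each horizontal edge by the bit $1-(L[i,j]-L[i,j-1])$. If the left and top edges of a cell carry $(y,y')$, the recurrence shows that its bottom and right edges carry
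\begin{equation}\label{eq:cell}
(y,y')\ \text{ at a match},\qquad(\max\{y,y'\},\min\{y,y'\})\ \text{ otherwise}.
\end{equation}
The left side of the grid carries zeros and the top side carries ones. The answer is the number of zeros on the bottom side.

A \emph{block} is the sub-grid of two substrings $A'$ and $B'$. Its \emph{input} lists the labels up its left side and then along its top. Its \emph{output} lists the labels along its bottom and then up its right side. By~\eqref{eq:cell}, the output is a function of the input that depends only on $A'$ and $B'$.

For a set $P$ of points $(r,q)$, with \emph{row} $r$ and \emph{column} $q$, let
\[
D_P(i,k)=\#\{(r,q)\in P: r>i,\ q\le k\}.
\]
We identify a permutation $\pi$ of $[m]$ with the points $(c,\pi(c))$. The matrices $D_\pi$, indexed by $0\le i,k\le m$, are the \emph{simple unit-Monge matrices}.

\begin{fact}[Tiskin~\cite{Tis15}]\label{fact:closure}
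For permutations $\pi,\sigma$ of $[m]$ there is a unique permutation $\pi\boxdot\sigma$ of $[m]$ with $D_{\pi\boxdot\sigma}(i,k)=\min_{0\le j\le m}\bigl(D_\pi(i,j)+D_\sigma(j,k)\bigr)$ for all $0\le i,k\le m$.
\end{fact}

Let $v\in\{0,1\}^m$ have prefix sums $h(0),\dots,h(m)$. We define $v\pi$ to be the bit vector with prefix sums
\begin{equation}\label{eq:action}
h'(k)=\min_{0\le j\le m}\bigl(h(j)+D_\pi(j,k)\bigr).
\end{equation}
Since the min-plus product is associative, $v(\pi\boxdot\sigma)=(v\pi)\sigma$. Below, $\oplus$ denotes the block-diagonal sum of permutations.

\begin{lemma}\label{lem:dist}
For nonempty $A',B'$ there is a permutation $\DIST(A',B')$ of size $|A'|+|B'|$ that maps every input of their block to its output. For single characters it is the identity at a match and the transposition otherwise. For longer strings we may take
\begin{align*}
\DIST(A'A'',B')&=(\id_{|A''|}\oplus\DIST(A',B'))\boxdot(\DIST(A'',B')\oplus\id_{|A'|}),\\
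\DIST(A',B'B'')&=(\DIST(A',B')\oplus\id_{|B''|})\boxdot(\id_{|B'|}\oplus\DIST(A',B'')).
\end{align*}
\end{lemma}

\begin{proof}
For $m=2$, formula~\eqref{eq:action} gives exactly~\eqref{eq:cell}. The two recursive formulas process one sub-block after the other. It thus suffices to check that $\tau=\id_a\oplus\pi\oplus\id_b$ acts as $\pi$ on the middle coordinates and fixes the rest. Let $\pi$ have size $m$. We always have $D_\tau(j,k)\ge\max\{0,k-j\}$, so $h'(k)\ge h(k)$. Equality holds when $k\le a$ or $k\ge a+m$, since then $D_\tau(k,k)=0$. For $a\le k\le a+m$, a choice $j<a$ in~\eqref{eq:action} is no better than $j=a$, and a choice $j>a+m$ is no better than $j=a+m$.
\end{proof}

We call an evaluation of either formula a \emph{merge}.

\section{Acceleration via Straight-Line Programs}\label{sec:slp}

We next describe the framework of~\cite{HLLW09,HLLW13}, leaving the costs of its two basic operations as parameters. It relies on the following partition, whose short proof we include for completeness.

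\begin{lemma}[cf.~\cite{HLLW13,Gaw12}]\label{lem:partition}
Let an SLP of size $n$ generate a string of length at most $N$, and let $1\le x\le N$. In $O(n+N)$ time we can construct at most $n$ SLP variables, each deriving at most $x$ characters, and write the string as a concatenation of $O(N/x)$ of them.
\end{lemma}

\begin{proof}
We give each original variable $X$ a list of new variables that spells its string. A rule $X\to a$ gets a list with one variable, deriving $a$. For $X\to YZ$, concatenate the lists of $Y$ and $Z$. If the two variables that meet have total length at most $x$, replace them by one new variable deriving their concatenation. Each rule creates at most one variable. By induction, any two neighbors in a list have total length greater than $x$, so the final list has at most $2N/x+1$ elements. To compute it, traverse the parse tree with linked lists, creating the variable of a rule on its first visit.
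\end{proof}

A bit string is \emph{packed} if it is stored with $\Theta(\lg N)$ bits per word. A packed list of numbers from $[m]$ is a packed bit string with $O(\lg(2m))$ bits per entry. Cutting, concatenating and counting the ones in packed strings of $b$ bits take $O(1+b/\lg N)$ time, using shifts and a lookup table.

\medskip
\noindent\textbf{Block Edit Distance}
\begin{enumerate}
\item Partition $A$ and $B$ by Lemma~\ref{lem:partition}. This divides the grid into $O(N^2/x^2)$ blocks.
\item Build and preprocess the $\DIST$ table of every pair of new variables, one from each string, bottom-up by Lemma~\ref{lem:dist}.
\item Visit the blocks row by row. For each block, concatenate the packed labels of its left and top sides, apply its table, and cut the result into the labels of the other two sides.
\item Count the zeros on the bottom side of the grid.
\end{enumerate}

\begin{lemma}\label{lem:block}
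Suppose that, for tables of size at most $2x$, a merge and the preprocessing of its result take time $t_{\mathrm{merge}}$, and applying a table takes time $t_{\mathrm{apply}}\ge1+x/\lg N$. Then the procedure runs in $O(N+n^2t_{\mathrm{merge}}+(N/x)^2t_{\mathrm{apply}})$ time.
\end{lemma}

\begin{proof}
Steps 1 and 4 take $O(n+N)$ time. In step 2, each of the at most $n^2$ pairs is either a pair of characters or needs one merge of two earlier tables. Step 3 takes $O(t_{\mathrm{apply}})$ time per block.
\end{proof}

\section{Splitting a Product}\label{sec:split}

In this section we express both operations as one problem, show how that problem splits, and solve its small instances.

\begin{definition}
An \emph{instance} of size $m$ is a sequence $Z=(r_1,q_1),\dots,(r_m,q_m)$ of integer pairs with distinct rows $r_c$ and distinct columns $q_c$. It is \emph{normalized} if all these numbers lie in $[m]$. We call $j\in\{0,\dots,m\}$ a \emph{cut}, and set
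\begin{equation}\label{eq:C}
C_Z(i,k)=\min_{0\le j\le m}\bigl(\#\{c\le j:r_c>i\}+\#\{c>j:q_c\le k\}\bigr).
\end{equation}
The \emph{solution} of $Z$ is the point set $P$ with $D_P=C_Z$. We write $\rho(q)$ for the row of its point in column $q$.
\end{definition}

The instance with pairs $(\pi^{-1}(c),\sigma(c))$ has solution $\pi\boxdot\sigma$. Every normalized instance has this form, and only the relative order of rows and of columns matters. Hence, by Fact~\ref{fact:closure}, every instance has a solution, and it uses each row and each column of the instance once. In particular,
\begin{equation}\label{eq:inc}
C_Z(i,q)-C_Z(i,q-1)=[\rho(q)>i].
\end{equation}
To compute $v\pi$, where $v$ has $z$ zeros, let $q_c=\pi(c)$. Let the rows number the zeros of $v$ by $1,\dots,z$ and its ones by $z+1,\dots,m$. Then $C_Z(z,k)=h'(k)$, so the $q$th bit of $v\pi$ is $[\rho(q)>z]$. We call this the \emph{instance of $v$ and $\pi$}.

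Now divide $Z$ into $K$ consecutive nonempty \emph{parts}, with solutions $P_1,\dots,P_K$. Restricting the minimum in~\eqref{eq:C} to the cuts of part $g$, including both of its ends, gives
\[
F_g(i,k)=\#\{c\text{ before part }g:r_c>i\}+D_{P_g}(i,k)+\#\{c\text{ after part }g:q_c\le k\}.
\]
Thus $C_Z=\min_gF_g$. Let $\gamma(i,k)$ be the \emph{largest} $g$ that attains this minimum.

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item[(a)] For $g<g'$, the difference $F_g-F_{g'}$ is nondecreasing in $i$ and in $k$. Consequently, so is $\gamma$.
\item[(b)] Let $(r,q)\in P_g$. Then $\rho(q)>i$ if and only if $\gamma(i,q-1)<g$, or $\gamma(i,q-1)=g$ and $r>i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference in (a) equals
\[
\#\{(r,q)\in P_{g'}:r\le i,\,q\le k\}-\#\{(r,q)\in P_g:r>i,\,q>k\}+\sum_c\bigl([q_c\le k]-[r_c>i]\bigr),
\]
where $c$ ranges over the parts strictly between $g$ and $g'$. Each term is nondecreasing in both arguments. For (b), move $k$ from $q-1$ to $q$. Then $F_f$ grows by $1$ for $f<g$, by $[r>i]$ for $f=g$, and by $0$ for $f>g$. The minimum grows exactly when every minimizer grows. Now apply~\eqref{eq:inc}.
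\end{proof}

All further word-level parallelism comes from the following classical simulation. It lets us describe packed algorithms as sequential scans.

\begin{lemma}[cf.~Hopcroft, Paul and Valiant~\cite{HPV75}]\label{lem:tm}
Fix a multitape Turing machine. After $O(\sqrt N)$ preprocessing time, a run of at most $s\le N^{O(1)}$ steps on a packed input of at most $s$ bits can be simulated in $O(1+s/\lg N)$ time, with packed output.
\end{lemma}

\begin{proof}
Cut each tape into segments of $b=\Theta(\lg N)$ cells, one per word. The next $b$ steps depend only on the state, the offsets of the heads, and the three segments around each head. If the constant in $b$ is small enough, there are $O(N^{1/3})$ such configurations, and we tabulate the outcome of each. Input and output are converted to and from this layout by table lookups.
\end{proof}

We use a constant number of machines, so their tables are built once at the start.

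\begin{lemma}\label{lem:small}
A packed normalized instance of size $m=O(N)$ can be solved in $O(1+m\lg^2(2m)/\lg N)$ time. The same bound holds for computing $v\pi$, and for a merge, from packed operands of size at most $m$.
\end{lemma}

\begin{proof}
We implement Tiskin's algorithm~\cite{Tis15} on a Turing machine in $O(m\lg^2(2m))$ steps. As in bottom-up merge sort, we solve the dyadic intervals of the instance in $O(\lg(2m))$ rounds. Rows and columns are never renamed. Each solution is kept as two lists, one sorted by row and one by column.

To combine adjacent solutions $P_1$ and $P_2$, let
\[
\delta(i,k)=F_1(i,k)-F_2(i,k)=\#\{(r,q)\in P_2:r\le i,\,q\le k\}-\#\{(r,q)\in P_1:r>i,\,q>k\}.
\]
Let $\alpha(q)$ be the least $i\ge0$ with $\delta(i,q-1)\ge0$. It is either $0$ or a row of $P_1\cup P_2$, and it is nonincreasing in $q$. By Lemma~\ref{lem:split},
\[
\rho(q)=\min\{r,\alpha(q)\}\ \text{ for }(r,q)\in P_1,\qquad\rho(q)=\max\{r,\alpha(q)\}\ \text{ for }(r,q)\in P_2.
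\]
Start with $i$ at the largest row and $k=0$, where $\delta=0$. Scan the columns in increasing order. Before crossing each column, lower $i$ through the rows for as long as $\delta$ stays nonnegative. Crossing a row or a column changes $\delta$ by an amount determined by $(i,k)$, the point lying there, and its part. We thus obtain the solution sorted by column from one backward scan of the row lists and one forward scan of the column lists.

For the list sorted by row, use the mirror image. Reverse the sequence and replace each $(r,q)$ by $(m+1-q,m+1-r)$. This turns $C_Z(i,k)$ into $C_Z(m-k,m-i)$, so it mirrors the solution in the same way.

A round performs $O(m)$ sequential operations on numbers of $O(\lg(2m))$ bits, which gives the step bound. For a merge or for $v\pi$, the machine also builds the instance and extracts the answer, by scans and merge sort, within the same bound. Lemma~\ref{lem:tm} completes the proof.
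\end{proof}

\section{Merging $\DIST$ Tables Faster}\label{sec:merge}

In this section we prove Theorem~\ref{thm:product}. Set
\[
K=2^{\lceil\sqrt{\lg N}\,\rceil},\qquad t=K^3,\qquad H=K^5.
\]
Since $\lg^2H=O(\lg N)$, Lemma~\ref{lem:small} solves a normalized instance of size $O(H)$ in linear time, including packing and unpacking. We show that $K$ solutions can also be combined in linear time.

For a set $S$ of columns, define
\[
W(i,j,S)=\#\{c\le j:r_c>i\}+\#\{c>j:q_c\in S\},\qquad\rk_i(S)=\min_jW(i,j,S).
\]
Thus $C_Z(i,k)=\rk_i([k])$ for a normalized instance, and
\begin{equation}\label{eq:step}
W(i,j,S)-W(i,j-1,S)=[r_j>i]-[q_j\in S].
\end{equation}
Call a part \emph{sorted} if its rows increase. In a sorted part $g$, let $j_g(i)$ be the cut that separates the rows at most $i$ from the others. By~\eqref{eq:step}, this cut minimizes $W(i,\cdot,S)$ among the cuts of the part, for every $S$. In particular, the solution of a sorted part is its own set of pairs.

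The next lemma shows that the points of the solution in a range of rows can be recovered from their own columns, once we know which columns these are.

\begin{lemma}\label{lem:restrict}
For a normalized instance and $i_0\le i\le i_1$, let $U=\{q:\rho(q)>i_1\}$ and $V=\{q:i_0<\rho(q)\le i_1\}$, and let $S_k=U\cup\{q\in V:q\le k\}$. Then
\[
\rk_i(S_k)=|U|+\#\{q\in V:q\le k,\ \rho(q)>i\}.
\]
\end{lemma}

\begin{proof}
Form a bipartite graph by joining each column $q_c\in S$ to every index $c'\le c$ with $r_{c'}>i$. For each cut $j$, the vertices counted by $W(i,j,S)$ cover all edges. Conversely, given any vertex cover, let $j$ be the largest index for which $q_j\in S$ is outside the cover, or $0$ if there is none. The cover then contains all vertices counted by $W(i,j,S)$. By K\H{o}nig's theorem, $\rk_i(S)$ is the size of a maximum matching. Hence $\rk_i$ is the rank function of a transversal matroid on the columns~\cite{EF65}.

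By~\eqref{eq:inc}, the set $Q=\{q:\rho(q)>i\}$ is the basis obtained by inserting columns greedily in increasing order. So $Q$ is independent, and each column outside $Q$ is spanned by the smaller columns in $Q$. We have $U\subseteq Q\subseteq U\cup V$. A column of $S_k\setminus Q$ therefore lies in $V$ and is at most $k$, and all smaller columns of $Q$ belong to $S_k$. Thus $S_k\cap Q$ spans $S_k$, and $\rk_i(S_k)=|S_k\cap Q|$.
\end{proof}

\begin{lemma}\label{lem:sorted}
A normalized instance of size $m$, with $H<m=O(N)$, that consists of $K$ sorted parts can be solved in $O(m)$ time.
\end{lemma}

\begin{proof}
Call $m$ and the multiples of $H$ in $[0,m]$ the \emph{lines}. The rows $(i_0,i_1]$ between consecutive lines form a \emph{strip}, and there are $O(m/H)$ strips. Divide the columns into \emph{groups} of $t$ consecutive columns, the last possibly shorter. We first compute $\gamma$ on the lines. From this we find the strip containing each $\rho(q)$. Finally we solve one small instance per strip.

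\medskip
\noindent\emph{Step 1: the function $\gamma$ on the lines.}
Let $\beta_g(i)$ be the least $k\ge0$ with $\gamma(i,k)\ge g$, and let $\beta_{K+1}(i)=\infty$. The definition of $F_g$ gives $\gamma(m,k)=\gamma(i,m)=K$. So, for $g\le K$, we have $\beta_g(m)=0$ and $\beta_g(i)\le m$. By Lemma~\ref{lem:split}, $\beta_g(i)$ is nonincreasing in $i$.

For every strip and part, list the pairs belonging to both, sorted by column. For every group and part, do the same, sorted by row. One pass over the columns and one over the rows build all these lists in $O(m)$ time.

Fix $g$. We walk from $(i,k)=(m,0)$ while maintaining all $K$ values $F_f(i,k)$, which start at zero and from which $\gamma(i,k)$ is read in $O(K)$ time. There are three kinds of move.
\begin{itemize}
\item A \emph{short move} increases $k$ by one, in $O(K)$ time.
\item A \emph{long move} increases $k$ from a multiple of $t$ to the next multiple, if that is at most $m$. Then $F_f$ grows by the number of pairs of the crossed group that lie in later parts, plus the number that lie in part $f$ and have row greater than $i$.
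\item A \emph{line move} lowers $i$ to the next line. Then $F_f$ grows by the number of pairs of the crossed strip that lie in earlier parts, plus the number that lie in part $f$ and have column at most $k$.
\end{itemize}
With one binary search per part, a long move or a line move takes $O(K\lg K)$ time.

After each line move, we increase $k$ until $\gamma(i,k)\ge g$, at which point $k=\beta_g(i)$. We try a long move whenever one is available, and keep it only if $\gamma$ is still below $g$. Otherwise we make a short move. Each line sees at most one rejected long move and at most $2t$ short moves. Since $k$ never decreases, the walk costs
\[
O\Bigl(\frac mt\,K\lg K+\frac mH\,tK\Bigr)=O(m/K).
\]
The $K$ walks together yield $\beta_g(i)$ for all $g$ and all lines $i$ in $O(m)$ time.

\medskip
\noindent\emph{Step 2: the strip of each $\rho(q)$.}
Let $(r,q)$ be a pair of part $g$. By Lemma~\ref{lem:split}(b),
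\[
\rho(q)>i\iff q\le\beta_g(i)\ \text{ or }\ \bigl(q\le\beta_{g+1}(i)\text{ and }r>i\bigr).
\]
Each of the three inequalities holds on an initial segment of the lines. We find the first two segments for all pairs of the part by merging its sorted columns with the monotone sequences $\beta_g$ and $\beta_{g+1}$. The third is immediate. This identifies the strip containing every $\rho(q)$ in $O(m+Km/H)=O(m)$ total time.

\medskip
\noindent\emph{Step 3: reducing a strip to a weighted problem.}
Fix a strip $(i_0,i_1]$, and take $U$, $V$ and $S_k$ from Lemma~\ref{lem:restrict}. The solution is a permutation, so $|V|=i_1-i_0\le H$. Call an index $c$ \emph{live} if $r_c\in(i_0,i_1]$ or $q_c\in V$. Let $c_1<\dots<c_d$ be the live indices, so $d\le2H$. Each index is live for at most two strips. One pass over the indices therefore builds these lists for all strips, and one pass over the columns ranks every column within its set $V$.

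From now on let $i_0\le i\le i_1$ and $0\le k\le m$. If exactly $\ell$ live indices are at most $j$, then $W(i,j,S_k)=W(i_1,j,U)+w_\ell(i,k)$, where
\[
w_\ell(i,k)=\#\{a\le\ell:i<r_{c_a}\le i_1\}+\#\{a>\ell:q_{c_a}\in V,\ q_{c_a}\le k\}.
\]
Let $J$ consist of the cuts $j$ with $j_g(i_0)\le j\le j_g(i_1)$ for some $g$. It has at most $H+K$ elements. It contains every $j_g(i)$, and hence a minimizer of $W(i,\cdot,S_k)$. Let $e_\ell$ be the least value of $W(i_1,j,U)$ over those $j\in J$ with exactly $\ell$ live indices up to $j$, or $\infty$ if there is no such $j$. Then
\begin{equation}\label{eq:weighted}
\rk_i(S_k)=\min_{0\le\ell\le d}\bigl(e_\ell+w_\ell(i,k)\bigr).
\end{equation}

To compute the weights $e_\ell$, observe that $W(i_1,j_g(i_1),U)$ is the sum of three counts of pairs $(r,q)$: those before part $g$ with $r>i_1$, those in part $g$ with $\min\{r,\rho(q)\}>i_1$, and those after part $g$ with $\rho(q)>i_1$. Step 2 gives the strips of $r$, of $\rho(q)$ and of their minimum for every pair. Counting by part and strip and taking partial sums gives these values, and the cuts $j_g(i_1)$ and $j_g(i_0)$, for all parts and strips in $O(m+Km/H)$ time. The other values on $J$ follow from~\eqref{eq:step} in constant time each. Merging $J$ with the live indices then gives all the $e_\ell$ of the strip in $O(H)$ time.

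\medskip
\noindent\emph{Step 4: removing the weights.}
Two sweeps compute $\hat e_\ell=\min_{\ell'}(e_{\ell'}+|\ell-\ell'|)$. These numbers are finite, and consecutive ones differ by at most one. Since $|w_\ell-w_{\ell-1}|\le1$, we have $\hat e_\ell+w_\ell\ge\min_{\ell'}(e_{\ell'}+w_{\ell'})$. Also $\hat e_\ell\le e_\ell$. So~\eqref{eq:weighted} remains true with $\hat e$ in place of $e$.

We encode $\hat e$ in an instance $Z'$, using distinct dummy rows and columns. A dummy row is \emph{on} if it exceeds $i_1$, and \emph{off} if it is at most $i_0$. A dummy column is \emph{on} if it is at most $0$, and \emph{off} if it exceeds $m$. For our range of $i$ and $k$, the inequalities $r>i$ and $q\le k$ always hold for dummies that are on, and never for those that are off. For $\ell=1,\dots,d$ we append the following \emph{gadget} to $Z'$.
\begin{itemize}
\item Write $(r_{c_\ell},q_{c_\ell})$. Replace its row by an off row if it is outside the strip, and its column by an off column if it is outside $V$.
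\item If $\hat e_\ell=\hat e_{\ell-1}+1$, put a pair (on row, off column) before it.
\item If $\hat e_\ell=\hat e_{\ell-1}-1$, put a pair (off row, on column) after it.
\end{itemize}
In~\eqref{eq:C}, the cut after the first $\ell$ gadgets has value $\hat e_\ell+w_\ell(i,k)$ plus a constant independent of $\ell$, $i$ and $k$. A cut inside a gadget has value one more than the cut on the other side of that gadget's extra pair, so it is never optimal. By~\eqref{eq:weighted} and Lemma~\ref{lem:restrict},
\[
C_{Z'}(i,k)=\text{constant}+\#\{q\in V:q\le k,\ \rho(q)>i\}.
\]
Taking differences in both $i$ and $k$ shows that the solution of $Z'$ contains $(\rho(q),q)$ for every $q\in V$.

The instance $Z'$ has size at most $4H$. We normalize it in $O(H)$ time, since the order of its genuine rows and columns is known and the dummies of each kind can be numbered consecutively. Lemma~\ref{lem:small} solves it in $O(H)$ time. Summing over the strips gives $O(m)$.
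\end{proof}

\begin{lemma}\label{lem:product}
A normalized instance of size $m=O(N)$ can be solved in $O(m+m\lg m/\sqrt{\lg N})$ time.
\end{lemma}

\begin{proof}
If $m\le H$, use Lemma~\ref{lem:small}. Otherwise divide the instance into $K$ nonempty parts of size at most $\lceil m/K\rceil$. Normalize them all with one pass over the rows and one over the columns, and solve them recursively. Restore the original names, and replace each part by its solution sorted by row. This changes no $P_g$, hence no $F_g$, and hence not the solution. Now apply Lemma~\ref{lem:sorted}. The recursion has $O(1+\lg m/\lg K)$ levels, each costing $O(m)$.
\end{proof}

This bound is $O(m\sqrt{\lg m})$ for every $2\le m=O(N)$. Taking $N=m$, and adding the $O(\sqrt m)$ time for the lookup tables, proves Theorem~\ref{thm:product}.

\section{Applying a $\DIST$ Table in Sublinear Time}\label{sec:apply}

We now turn to step 3 of the block procedure. We split the product again, this time into many parts of polylogarithmic size $p=\lceil\lg N\rceil^3$. The relative order within a part has a short encoding. Entries of the full matrix are needed only a few times per part, and we obtain them by range counting.

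\begin{fact}[Chan and P\u{a}tra\c{s}cu~\cite{CP10}]\label{fact:count}
A permutation $\pi$ of $[m]$ can be preprocessed in $O(m\sqrt{\lg m})$ time so that any entry $D_\pi(j,k)$ can be computed in $O(\lg m)$ time.
\end{fact}

\begin{lemma}\label{lem:apply}
A permutation $\pi$ of size $m=O(N)$ can be preprocessed in $O(m\sqrt{\lg m})$ time so that, given a packed $v\in\{0,1\}^m$, the packed vector $v\pi$ can be computed in $O((m+p)(\lg\lg N)^2/\lg N)$ time.
\end{lemma}

\begin{proof}
Let $G=\lceil m/p\rceil$ and $j_g=\min\{gp,m\}$. Part $g$ consists of the indices in $(j_{g-1},j_g]$. Divide the columns into $G$ groups in the same way. We store three things:
\begin{itemize}
\item the structure of Fact~\ref{fact:count};
\item for each part $g$, the packed permutation $\pi_g$ that has the same relative order as $\pi$ on this part;
\item for each group, a packed list that gives, for each of its columns $q$, the rank of $\pi^{-1}(q)$ among the preimages of the group.
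\end{itemize}
The last two items take one pass each, and their entries have $O(\lg p)$ bits.

Given $v$, with $z$ zeros and prefix sums $h$, consider the instance of $v$ and $\pi$ with these parts. We never build it explicitly. We work only with $i=z$, and write $F_g(k)$ and $\gamma(k)$ for $F_g(z,k)$ and $\gamma(z,k)$.

\medskip
\noindent\emph{Step 1: the parts.}
Let $v_g$ be the slice of $v$ in part $g$. Compute $u_g=v_g\pi_g$ by Lemma~\ref{lem:small}, in $O(p\lg^2p/\lg N)$ time per part. The bits of $u_g$ tell, for the points of $P_g$ in order of column, whether their rows exceed $z$. The number of columns of part $g$ that are at most $k$ is $\kappa_g(k)=D_\pi(j_{g-1},k)-D_\pi(j_g,k)$. Therefore
\[
F_g(k)=h(j_{g-1})+\#\{\text{ones among the first }\kappa_g(k)\text{ bits of }u_g\}+D_\pi(j_g,k).
\]
Compute all the values $h(j_g)$, and the number of ones before each word of each $u_g$, in $O(Gp/\lg N)$ time. Any $F_g(k)$ can now be evaluated in $O(\lg N)$ time.

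\medskip
\noindent\emph{Step 2: the function $\gamma$.}
We add the parts in increasing order. A stack holds a partition of $\{0,\dots,m\}$ into intervals, each labeled by the largest minimizer among the parts added so far. By Lemma~\ref{lem:split}(a), the arguments at which a new part is at least as good as all earlier parts form a suffix. To find this suffix, pop intervals while the new part is at least as good as the label at the left end of the top interval. Then binary search in the top remaining interval, if there is one, shorten it accordingly, and push the suffix if it is nonempty.

This uses $O(G\lg N)$ evaluations in total, and so $O(G\lg^2N)=O(Gp/\lg N)$ time. It describes $\gamma$ by at most $G$ intervals.

\medskip
\noindent\emph{Step 3: the output.}
Cut the columns at group boundaries and wherever $\gamma(q-1)$ changes. This gives at most $2G$ segments. Consider a segment $(k,k']$ on which $\gamma(q-1)=g$. By Lemma~\ref{lem:split}(b), the output bit of column $q$ is $0$ if $\pi^{-1}(q)\le j_{g-1}$, and $1$ if $\pi^{-1}(q)>j_g$. The remaining columns belong to part $g$. From left to right, they receive consecutive bits of $u_g$, starting at position $\kappa_g(k)+1$.

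A constant number of range counts gives $\kappa_g(k)$, and the numbers of preimages of the group that are at most $j_{g-1}$ and at most $j_g$. Comparing the stored rank of $\pi^{-1}(q)$ with these two numbers distinguishes the three cases. A Turing machine thus writes the output of the segment in $O(p\lg p)$ steps, with one scan of the group's list and one of $u_g$. By Lemma~\ref{lem:tm}, a segment costs $O(\lg N+p\lg p/\lg N)$ time, including appending its bits to the result.

\medskip
The three steps take $O(Gp\lg^2p/\lg N)$ time. Since $Gp\le m+p$ and $\lg p=O(\lg\lg N)$, the lemma follows.
\end{proof}

We can now prove Theorem~\ref{thm:main} when $N/n\ge\lg^4N$. Let $\lambda=\lg(N/n)$ and
\[
x=\left\lfloor\frac Nn\cdot\frac{\lg\lg N}{\lambda^{1/4}\sqrt{\lg N}}\right\rfloor .
\]
For large $N$ we have $p\le x\le N/n$. Lemmas~\ref{lem:product} and~\ref{lem:apply} give $t_{\mathrm{merge}}=O(x\sqrt\lambda)$ and $t_{\mathrm{apply}}=O(x(\lg\lg N)^2/\lg N)$. By Lemma~\ref{lem:block}, the total time is
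\[
O\!\left(N+n^2x\sqrt\lambda+\frac{N^2(\lg\lg N)^2}{x\lg N}\right)=O\!\left(nN\cdot\frac{\lambda^{1/4}\lg\lg N}{\sqrt{\lg N}}\right),
\]
where the term $N$ is absorbed because $n=\Omega(\lg N)$.

\section{Four Russians for Poorly Compressible Strings}\label{sec:russians}

It remains to treat strings with $N/n<\lg^4N$. Their blocks are so small that whole tables can be kept packed, and the Four-Russians simulation of Lemma~\ref{lem:tm} suffices.

\begin{lemma}\label{lem:poor}
For $n\le N$, the edit distance under a rational scoring function can be computed in $O(n^2+nN\lg^2(2N/n)/\lg N)$ time.
\end{lemma}

\begin{proof}
Run the block procedure with $x=\lceil N/n\rceil$, storing every table in packed form. By Lemma~\ref{lem:small}, both $t_{\mathrm{merge}}$ and $t_{\mathrm{apply}}$ are $O(1+x\lg^2(2x)/\lg N)$. Since $N/x\le n$ and $N=O(nN/\lg N)$, Lemma~\ref{lem:block} gives the bound.
\end{proof}

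If $\sqrt{\lg N}\le N/n<\lg^4N$, both terms in Lemma~\ref{lem:poor} are $O(nN/\sqrt{\lg N})$. If $N/n<\sqrt{\lg N}$, we decompress the strings. As the alphabet is fixed, a Turing machine evaluates~\eqref{eq:cell} over the whole grid in $O(N^2)$ steps, with one sweep over $B$ per character of $A$. Lemma~\ref{lem:tm} turns this into the $O(N^2/\lg N)$ bound of Masek and Paterson~\cite{MP80}, which in this range is again $O(nN/\sqrt{\lg N})$. Together with Section~\ref{sec:apply}, this covers all values of $n$ and completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}
\small

\bibitem{ABBK17}
A.~Abboud, A.~Backurs, K.~Bringmann, and M.~K\"unnemann.
Fine-grained complexity of analyzing compressed data: Quantifying improvements over decompress-and-solve.
In \emph{Proc. FOCS}, pages 192--203, 2017.

\bibitem{AALM90}
A.~Apostolico, M.~J. Atallah, L.~L. Larmore, and S.~McFaddin.
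Efficient parallel algorithms for string editing and related problems.
\emph{SIAM J. Comput.}, 19(5):968--988, 1990.

\bibitem{CP10}
T.~M. Chan and M.~P\u{a}tra\c{s}cu.
Counting inversions, offline orthogonal range counting, and related problems.
In \emph{Proc. SODA}, pages 161--173, 2010.

\bibitem{Chu26}
N.~Chukhin.
Exhaustive search is hard to beat in constant depth for hyperclique and orthogonal vectors.
arXiv:2611.06231, 2026.

\bibitem{CLZ03}
M.~Crochemore, G.~M. Landau, and M.~Ziv-Ukelson.
A subquadratic sequence alignment algorithm for unrestricted scoring matrices.
\emph{SIAM J. Comput.}, 32(6):1654--1673, 2003.

\bibitem{EF65}
J.~Edmonds and D.~R. Fulkerson.
Transversals and matroid partition.
\emph{J. Res. Nat. Bur. Standards}, 69B:147--153, 1965.

\bibitem{GKLS22}
A.~Ganesh, T.~Kociumaka, A.~Lincoln, and B.~Saha.
How compression and approximation affect efficiency in string distance measures.
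In \emph{Proc. SODA}, 2022. arXiv:2112.05836.

\bibitem{Gaw12}
P.~Gawrychowski.
Faster algorithm for computing the edit distance between SLP-compressed strings.
In \emph{Proc. SPIRE}, pages 229--236, 2012.

\bibitem{GGK24}
P.~Gawrychowski, E.~Gorbachev, and T.~Kociumaka.
Core-sparse Monge matrix multiplication: Improved algorithm and applications.
arXiv:2408.04613, 2024.

\bibitem{HLLW09}
D.~Hermelin, G.~M. Landau, S.~Landau, and O.~Weimann.
A unified algorithm for accelerating edit-distance computation via text-compression.
In \emph{Proc. STACS}, pages 529--540, 2009.

\bibitem{HLLW13}
D.~Hermelin, G.~M. Landau, S.~Landau, and O.~Weimann.
Unified compression-based acceleration of edit-distance computation.
\emph{Algorithmica}, 65(2):339--353, 2013.

\bibitem{HPV75}
J.~Hopcroft, W.~Paul, and L.~Valiant.
On time versus space and related problems.
In \emph{Proc. FOCS}, pages 57--64, 1975.

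\bibitem{Koo24}
J.~Koo.
An optimal MPC algorithm for subunit-Monge matrix multiplication, with applications to LIS.
arXiv:2404.13486, 2024.

\bibitem{KT09}
P.~Krusche and A.~Tiskin.
String comparison by transposition networks.
In \emph{London Algorithmics 2008: Theory and Practice}. College Publications, 2009.

\bibitem{Lif07}
Y.~Lifshits.
Processing compressed texts: A tractability border.
In \emph{Proc. CPM}, pages 228--240, 2007.

\bibitem{MP80}
W.~J. Masek and M.~S. Paterson.
A faster algorithm computing string edit distances.
\emph{J. Comput. Syst. Sci.}, 20(1):18--31, 1980.

\bibitem{Ryt03}
W.~Rytter.
Application of Lempel--Ziv factorization to the approximation of grammar-based compression.
\emph{Theor. Comput. Sci.}, 302:211--222, 2003.

\bibitem{TisBook}
A.~Tiskin.
Semi-local string comparison: Algorithmic techniques and applications.
arXiv:0707.3619.

\bibitem{Tis15}
A.~Tiskin.
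Fast distance multiplication of unit-Monge matrices.
\emph{Algorithmica}, 71(4):859--888, 2015. Preliminary version in \emph{Proc. SODA}, 2010.

\bibitem{WF74}
R.~A. Wagner and M.~J. Fischer.
The string-to-string correction problem.
\emph{J. ACM}, 21(1):168--173, 1974.

\end{thebibliography}

\end{document}
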